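\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{terminologyandnotation}[theor]{Terminology and notation}
\numberwithin{equation}{section}

\newcommand{\es}{\emptyset}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbG}{\mathbf{G}}
\newcommand{\mbL}{\mathbf{L}}
\newcommand{\mbS}{\mathbf{S}}
\newcommand{\mbU}{\mathbf{U}}
\newcommand{\mbbN}{\mathbb{N}}
\newcommand{\mbbQ}{\mathbb{Q}}
\newcommand{\mbbZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\orb}{\mathrm{orb}}
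\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Alt}{\mathit{Alt}}

\title[Nonrigid structures with support of any size]
{Limit laws and automorphism groups of random structures with support of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahlman and Koponen proved that, for fixed $m\ge2$, the finite relational structures in which at least (or exactly) $m$ elements are moved by automorphisms have a first-order limit law but no zero-one law. We treat the whole range $2\le m(n)\le n$, where $n$ is the number of elements. Whenever $m(n)\to\infty$ we count these structures asymptotically and find their typical automorphism groups. Apart from a parity obstruction, which is described completely, a zero-one law holds if and only if $m(n)/\log n\to\infty$. If $m(n)$ is computable and tends to infinity but $m(n)/\log n$ does not, then even the limit law fails, and here computability cannot be omitted. We also extend the convergence theorems for a fixed group to every property of the automorphism group, and show that every nonnegative rational number arises when two groups are compared. Both labelled and unlabelled structures are covered.
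\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

\noindent
A large random relational structure is almost surely rigid \cite{ER, Fag77}, and each first-order sentence is almost surely true or almost surely false in it \cite{Fag76, Gleb}. The picture changes if the structure is required to have symmetries. Cameron \cite{Cam} showed that among the graphs admitting a finite group $G$, the proportion whose full automorphism group is $G$ tends to a rational number, and that these numbers are dense in $[0,1]$. Ahlman and Koponen \cite{AK} proved convergence for arbitrary relational vocabularies and added a logical side. They showed that the classes defined by a fixed nontrivial group, or by a fixed number $m\ge2$ of moved elements, have a limit law but no zero-one law. Koponen \cite{Kop} then found the typical groups for fixed $m$. If at least $m$ elements are moved, the group is a power of $\mbbZ_2$, and it is $\mbbZ_2$ when some arity is at least 3. If the number of moved elements is exactly $m$ and odd, there is one orbit of size 3.

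These results concern the bottom of the hierarchy. Their proofs reduce to structures in which boundedly many elements are moved, although any number up to $n$ is possible, and we know of no earlier result of this kind in which $m$ grows. In this article $m$ is an arbitrary function of $n$. Three regimes appear: constant $m$, where the limit law of \cite{AK} holds; unbounded $m=O(\log n)$, where convergence breaks down; and $m/\log n\to\infty$, where the zero-one law returns.

Our notation follows \cite{AK}. The vocabulary consists of relation symbols $R_1,\ldots,R_\rho$ of arities $r_1,\ldots,r_\rho\ge1$. The maximal arity $r$ is {\em always at least $2$}, and $k$ symbols have arity $r$. The set of structures with universe $[n]=\{1,\ldots,n\}$ is $\mbS_n$, and $\mbS=\bigcup_n\mbS_n$. The {\em support} of a permutation or permutation group is the set of points which it moves. For a structure $\mcM$, let $\Spt^*(\mcM)$ be the support of $\Aut(\mcM)$, let $\spt^*(\mcM)$ be its size, and let $\spt(\mcM)$ be the largest size of the support of one automorphism. A condition in parentheses, as in $\mbS_n(\spt\ge m)$, selects the structures satisfying it. A class has a {\em limit law} if, for each first-order sentence, the proportion of its members in $\mbS_n$ that satisfy the sentence converges. It has a {\em zero-one law} if all these limits are 0 or 1.

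Let $m=m(n)$ be any integer function with $2\le m\le n$, and let $\mbL=\bigcup_n\mbL_n$ be given by one of
\[
\mbL_n=\mbS_n(\spt\ge m),\qquad \mbL_n=\mbS_n(\spt^*\ge m),\qquad \mbL_n=\mbS_n(\spt^*=m).
\]
For the first two classes put $\hat m=m+1$ if $m$ is odd and $m<n$. In all other cases put $\hat m=m$. So for the first two classes $\hat m$ is even unless $m=n$ and $n$ is odd. Define
\begin{align*}
P(x)&=\textstyle\sum_{i=1}^\rho x^{r_i}, &
\omega_0(f)&=\tfrac12\big(P(n)+P(f)\big),\\
\delta(x)&=\tfrac16\big(P(x+3)-3P(x+1)+2P(x)\big), &
\omega_3(f)&=\tfrac16\big(P(n)+2P(n-3)+P(f+3)+2P(f)\big).
\end{align*}
By the binomial theorem, $\delta$ has degree $r-2$, nonnegative coefficients and $\delta(0)>0$. If $r=2$ then $\delta=k$. With $e=0$ for even $m$ and $e=3$ for odd $m$, put
\[
\nu(n,m)=\binom ne\binom{n-e}{m-e}(m-e-1)!!,\qquad \Phi(n,m)=\nu(n,m)\,2^{\omega_e(n-m)},
\]
where $(2q-1)!!=1\cdot3\cdots(2q-1)$ and $(-1)!!=1$.

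\begin{theor}\label{T:count}
Suppose that $m\to\infty$. Then almost all $\mcM\in\mbL$ have $\spt^*(\mcM)=\hat m$. Moreover, each of the following holds as $n\to\infty$ through the values to which it applies.
\begin{itemize}
\item[(i)] If $\hat m$ is even, then $|\mbL_n|\sim\Phi(n,\hat m)$ and almost all members of $\mbL_n$ have automorphism group $\mbbZ_2$.
\item[(ii)] If $\hat m$ is odd and $r=2$, then $|\mbL_n|\sim\Phi(n,m)$. A proportion $2^{-k}+o(1)$ of $\mbL_n$ has group $\Sym_3\times\mbbZ_2$, and almost all the rest have group $\mbbZ_6$.
\item[(iii)] If $\hat m$ is odd and $r\ge3$, let $\gamma=0$ for the class $\mbS_n(\spt\ge n)$ and $\gamma=2^{-\delta(n-m)}$ for the other two classes. Then $|\mbL_n|\sim(1+\gamma)\Phi(n,m)$. A proportion $\gamma/(1+\gamma)+o(1)$ of $\mbL_n$ has group $\Sym_3$, and almost all the rest have group $\mbbZ_6$.
\end{itemize}
\end{theor}

\noindent
The next theorem is the main result. Together with the constant case \cite[Theorem~1.2]{AK}, it decides the limit law for every computable nondecreasing $m$.

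\begin{theor}\label{T:logic}
(i) For arbitrary $m$, the class $\mbL$ has a zero-one law if and only if $m/\log n\to\infty$ and $\hat m$ is even for all large $n$. In that case $\mbL$ and $\mbS$ have the same almost sure theory.\\
(ii) Suppose that $m$ is computable and $m\to\infty$. Then $\mbL$ has a limit law if and only if $m/\log n\to\infty$ and one of the following holds:
\begin{itemize}
\item[(a)] $\hat m$ is even for all large $n$;
\item[(b)] $\hat m$ is odd for all large $n$, and either $r=2$ or $n-m\to\infty$.
\end{itemize}
These conditions are sufficient also when $m$ is not computable, and the limits then form a finite set of rational numbers.\\
(iii) There is a nondecreasing unbounded function $m=O(\log n)$ for which $\mbL$ has a limit law. So computability cannot be omitted from (ii).
\end{theor}

\noindent
The same estimates apply to conditions that do not depend on $n$. Let $\mcK$ be a class of finite permutation groups, closed under isomorphism of permutation groups. Write $\mbS(\mcK)$ for the set of $\mcM\in\mbS$ such that the restriction of $\Aut(\mcM)$ to $\Spt^*(\mcM)$ belongs to $\mcK$.

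\begin{theor}\label{T:fixed}
Suppose that $\mbS(\mcK)$ is nonempty.\\
(i) There are a rational $c>0$, an integer $p\ge0$ and $Q\in\mbbZ[x]$ such that $|\mbS_n(\mcK)|\sim c\,n^p2^{Q(n)}$. Hence the quotient of any two such counts converges in $\mbbQ\cup\{\infty\}$.\\
(ii) $\mbS(\mcK)$ has a limit law, and the limits form a finite set of rational numbers. It has a zero-one law if and only if it contains the rigid structures.
\end{theor}

\noindent
For example, $\mcK$ may consist of all nonsolvable groups. Write $G\le H$ if $G$ is isomorphic to a subgroup of $H$. By Frucht's theorem \cite{Fru} every finite group is the automorphism group of a graph, and so of some member of $\mbS$. Thus Theorem~\ref{T:fixed} contains Theorem~1.2 of \cite{AK}. It also contains Theorem~1.1 of \cite{AK}, which says that the quotients
\begin{equation}\label{three}
\frac{|\mbS_n(H\le\Aut)|}{|\mbS_n(G\le\Aut)|},\qquad
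\frac{|\mbS_n(H\cong\Aut)|}{|\mbS_n(G\cong\Aut)|},\qquad
\frac{|\mbS_n(G\cong\Aut)|}{|\mbS_n(G\le\Aut)|}
\end{equation}
converge in $\mbbQ\cup\{\infty\}$ for all finite groups $G$ and $H$. One can ask which limits occur.

\begin{theor}\label{T:values}
(i) Every nonnegative rational number, and $\infty$, is the limit of the first two quotients in \eqref{three} for some $G$ and $H$.\\
(ii) If $k=1$ and $r\ge3$, then every rational number in $[0,1]$ is the limit of the third quotient for some $G$.
\end{theor}

\begin{theor}\label{T:unlab}
Suppose that structures are counted up to isomorphism. Then Theorems~\ref{T:logic}, \ref{T:fixed}(ii) and~\ref{T:values} remain true, and Theorem~\ref{T:values}(ii) holds also for $r=2$. Theorem~\ref{T:fixed}(i) holds with $c/n!$ in place of $c$, for a possibly different rational $c>0$. Theorem~\ref{T:count} holds with the three asymptotic formulas multiplied by $2/n!$, $6(1+2^{-k})/n!$ and $6/n!$, respectively, and with the proportion $2^{-k}$ replaced by $2/(2^k+1)$.
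\end{theor}

\begin{rem}[{\bf Labelled and unlabelled limits}]
Theorem~7.7 in the arXiv version of \cite{AK} states that labelled and unlabelled limits agree. This fails in general, because an isomorphism type has $n!/|\Aut(\mcM)|$ labelled copies and Lemma~7.3 there omits the denominator. For one binary symbol, the proportion of $\mbS_n(\spt^*=3)$ with group $\Sym_3$ tends to $1/2$ in the labelled case and to $2/3$ in the unlabelled case. No result of \cite{AK} or \cite{Kop} is assumed below.
\end{rem}

\begin{rem}[{\bf What is left open}]
We do not determine the set of limits of the third quotient when $k\ge2$, or in the labelled case when $r=2$. Nor do we treat prescribed groups $G$ that vary with $n$, or relations that are required to be symmetric or irreflexive.
\end{rem}

\noindent
The article is organised as follows. Section~\ref{S:upper} contains the basic upper bound, which is uniform in $m$ and $n$. It takes the place of the reduction to bounded support in \cite{AK, Cam}. Theorem~\ref{T:count} is deduced in Section~\ref{S:asymp}. Section~\ref{S:fixed} proves Theorem~\ref{T:fixed}, by combining that bound with the method of \cite{AK, Cam}, and Section~\ref{S:compare} proves Theorem~\ref{T:values}. In Section~\ref{S:logic} we prove Theorem~\ref{T:logic}. The point there is that on a support of logarithmic size, first-order logic can quantify over sets, so that the ideas of Kaufmann and Shelah \cite{KS} apply. Small sets were used in a similar way by Shelah and Spencer \cite{SS}. Unlabelled structures are postponed to Section~\ref{S:unlab}.

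\begin{terminologyandnotation}
Logarithms have base 2, and $R$ is a fixed symbol of arity $r$. Actual subgroups are denoted by $\subseteq$. A permutation of a subset is extended by the identity when needed. The orbit of a tuple $\bar a$ under $H$ is $H\bar a$, and $\orb^j(H)$ is the number of orbits on $j$-tuples, with $\orb^0(H)=1$. The substructure of $\mcM$ on $A$ is $\mcM\res A$. An {\em atom} is a pair $(R_i,\bar a)$ with $\bar a\in[n]^{r_i}$.

For $H\subseteq\Sym_n$ let $\mbS_n(H)$ be the set of $\mcM\in\mbS_n$ with $H\subseteq\Aut(\mcM)$. A uniformly random member of $\mbS_n(H)$ is obtained by tossing one fair coin for each orbit of atoms. So $|\mbS_n(H)|=2^{\omega(H)}$, where, by the orbit counting lemma,
\begin{equation}\label{omega}
\omega(H)=\sum_{(R_i,\bar a)}\frac1{|H\bar a|}=\frac1{|H|}\sum_{h\in H}P(\mathrm{fix}(h))
\end{equation}
and $\mathrm{fix}(h)$ is the number of fixed points of $h$. ``Almost surely'' means with probability tending to 1. For background see \cite{DM, EF}.
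\end{terminologyandnotation}

\section{Upper bounds for exceptional automorphism groups}\label{S:upper}

\noindent
The goal of this section is Proposition~\ref{P:main}. We measure how far a group is from being generated by one involution (and possibly a group on three further points), and show that the loss in $\omega$ outweighs the number of groups. Constants depend only on the vocabulary.

The first lemma keeps the number of groups small. Finding orbits by means of a few random elements is a familiar device in computational group theory, see \cite{BCFLS}.

\begin{lem}\label{L:gen}
Every permutation group $K$ on a set $X$ of size $p\ge2$ has a subgroup which is generated by at most $6\log p$ elements and has the same orbits on $X^2$ as $K$.
\end{lem}

\begin{proof}
Let $H\subseteq K$ and $u=\orb^2(H)-\orb^2(K)$. At least $u$ of the $H$-orbits on $X^2$ fill at most half of the $K$-orbit containing them. Each of these fails to be invariant under a uniformly random $g\in K$ with probability at least $1/2$. So for some $g$ at least $u/2$ orbits of $H$ are not $g$-invariant, and then $\langle H,g\rangle$ has at least $u/4$ fewer orbits than $H$. Start from the trivial group and repeat. After $d$ steps the excess is at most $(3/4)^dp^2$, which is less than 1 for $d=\lfloor6\log p\rfloor$.
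\end{proof}

\noindent
Let $H\subseteq\Sym_n$ have support $X$. For $x,y\in X$ write $x\approx y$ if $|H(x,y)|=2$. This means that $x$ and $y$ have the same stabiliser, of index 2. So $\approx$ is an equivalence relation on the union of the orbits of size 2. Each class is $H$-invariant, and $H$ induces on it a group generated by one involution without fixed points.

\begin{defin}
For $e\in\{0,3\}$, an {\em $e$-frame} of $H$ is a partition $(T,Y,Z)$ of $X$, with empty parts allowed, such that
\begin{itemize}
\item[(a)] $Y$ is a largest $\approx$-class (or $Y=\es$ if there is no class), and
\item[(b)] $|T|=e$, every $t\in T$ has $|Ht|\ge3$, and $|H(t,y)|\ge6$ for all $t\in T$ and $y\in Y$.
\end{itemize}
\end{defin}

\noindent
Note that being a frame depends only on the orbits of $H$ on $X^2$.

\begin{lem}\label{L:frame}
Every $H$ has a $0$-frame. If $|X|$ is odd, or if $H$ contains a $3$-cycle, then $H$ has a $3$-frame.
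\end{lem}

\begin{proof}
The first claim is clear. If $|X|$ is odd, choose $T$ inside an orbit of odd size in $X$. Then $|H(t,y)|$ is divisible by this size and by 2. If $H$ contains a 3-cycle, let $T$ be its support. The stabiliser $H_y$ of $y\in Y$ contains the 3-cycle, so $|H(t,y)|=|Hy|\,|H_yt|\ge6$.
\end{proof}

\begin{lem}\label{L:loss}
There is $p_0$ such that if $H$ has support of size $p\ge p_0$ and an $e$-frame $(T,Y,Z)$, then $\omega(H)\le\omega_e(n-p)-p|Z|/7$.
\end{lem}

\begin{proof}
Let $z=|Z|$. For a tuple $\bar a$ define $\kappa(\bar a)$ by
\[
\frac1{\kappa(\bar a)}=\Big(\frac13+\frac23[\bar a\text{ avoids }T]\Big)\Big(\frac12+\frac12[\bar a\text{ avoids }Y\cup Z]\Big),
\]
where a bracket is 1 if the statement in it is true and 0 otherwise. Expanding the product shows that the sum of $1/\kappa(\bar a)$ over all atoms is $\omega_e(n-p)$. We compare this sum with \eqref{omega} term by term.

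By the definition of a frame, $|H\bar a|\ge\kappa(\bar a)$ unless $\bar a$ meets both $T$ and $Z$. There are at most $3\rho r^2zn^{r-2}$ atoms of the latter kind, and for them $1/|H\bar a|-1/\kappa(\bar a)\le1/3-1/6=1/6$.

On the other hand, each $x\in Y\cup Z$ is $\approx$-related to at most $|Y|$ points. So at least $(p-e)z$ pairs in $(Y\cup Z)^2$ have an orbit of size at least 3. Each of them begins at least $(n-3)^{r-2}$ tuples of length $r$ that avoid $T$, and for these $1/\kappa(\bar a)-1/|H\bar a|\ge1/2-1/3=1/6$. Hence
\[
\omega_e(n-p)-\omega(H)\ \ge\ \frac z6\Big((p-3)(n-3)^{r-2}-3\rho r^2n^{r-2}\Big).
\]
As $n\ge p$, this is at least $zp/7$ when $p$ is large.
\end{proof}

\begin{defin}
Let $e=0$ if $m$ is even and $e=3$ if $m$ is odd. Call $\mcM\in\mbS_n$ {\em $m$-exceptional} if $\spt^*(\mcM)\ge m$ and $\Aut(\mcM)$ has an $e$-frame $(T,Y,Z)$ such that $\spt^*(\mcM)>m$ or $Z\neq\es$.
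\end{defin}

\begin{prop}\label{P:main}
There is $m_0$ such that, uniformly for $m_0\le m\le n$,
\[
\sum_{\mcM\in\mbS_n\ m\text{-exceptional}}|\Aut(\mcM)|^2\ =\ O\big(m^{-1/2}\,\Phi(n,m)\big).
\]
\end{prop}

\begin{proof}
Put $f=n-m$ and $y=m-e$, so $y$ is even. Fix $(j,z)\ne(0,0)$ with $0\le j\le f$ and $z\ge0$. Consider the structures $\mcM$ whose support $X$ has size $p=m+j$ and whose group has an $e$-frame $(T,Y,Z)$ with $|Z|=z$. Let $\sigma$ be the involution induced on $Y$ (the identity if $Y=\es$). Then
\[
\Aut(\mcM)\ \subseteq\ \Lambda=\langle\sigma\rangle\times\Sym(T\cup Z).
\]
By Lemma~\ref{L:gen}, $\mcM\in\mbS_n(H)$ for some $H\subseteq\Lambda$ which has the same support and frame and is generated by at most $d=\lfloor6\log p\rfloor$ elements. We count the choices.

The number of pairs $(T,X)$ is
\[
\binom ne\binom{n-e}{y+j}\ \le\ \binom ne\binom{n-e}{y}\frac{f^j}{(y+1)(y+2)\cdots(y+j)}.
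\]
There are at most $p^z$ choices of $Z$. Since $|Y|$ is even and at most $y+j$, there are at most $(y-1)!!\prod_{i=1}^{\lfloor j/2\rfloor}(y+2i-1)$ choices of $\sigma$. After cancellation $\lceil j/2\rceil$ factors remain in the denominator. So the number of choices of $(T,Y,Z,\sigma)$ is at most $\nu(n,m)f^jy^{-j/2}p^z$.

There are at most $|\Lambda|^d$ choices of $H$, and $|\Aut(\mcM)|\le|\Lambda|$. If $z\ge1$ then $|\Lambda|\le2p^{z+3}\le p^{5z}$, so $p^z|\Lambda|^{d+2}\le2^{zp/56}$ when $m_0$ is large. If $z=0$ then $|\Lambda|\le12$, so both $|\Aut(\mcM)|$ and the number of subgroups of $\Lambda$ are bounded.

Finally, Lemma~\ref{L:loss} gives $\omega(H)\le\omega_e(f-j)-zp/7$. As $P$ is convex on $[0,\infty)$ and $r\ge2$,
\[
\omega_e(f)-\omega_e(f-j)\ \ge\ \tfrac12\big(P(f)-P(f-j)\big)\ \ge\ \tfrac12\big(f^2-(f-j)^2\big)\ \ge\ \tfrac12jf.
\]
Therefore the contribution of $(j,z)$ to the sum is at most a constant times
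\[
\Phi(n,m)\,\big(f2^{-f/2}y^{-1/2}\big)^j\,2^{-zp/8}\ \le\ \Phi(n,m)\,\big(2y^{-1/2}\big)^j\big(2^{-m/8}\big)^z.
\]
Summing over $(j,z)\neq(0,0)$ gives the result.
\end{proof}

\section{Asymptotic estimates when the support grows}\label{S:asymp}

\noindent
Here we prove Theorem~\ref{T:count}. Proposition~\ref{P:model}, which describes a random member of $\mbL_n$ explicitly, is also the starting point of Section~\ref{S:logic}.

Let $m\ge4$, with $e$ as before. A {\em base of size $m$} is a pair $(T,\sigma)$, where $T\subseteq[n]$ has $e$ elements and $\sigma$ is an involution whose support $Y$ has $m-e$ elements and is disjoint from $T$. There are $\nu(n,m)$ bases, all conjugate under $\Sym_n$. If $m$ is even, the {\em standard group} of the base is $\langle\sigma\rangle$. If $m$ is odd, its {\em standard groups} are
\begin{align*}
C&=\Alt(T)\times\langle\sigma\rangle\cong\mbbZ_6,\\
D&=\Alt(T)\cup\{g\sigma:g\in\Sym(T)\text{ is odd}\}\cong\Sym_3,\\
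E&=\Sym(T)\times\langle\sigma\rangle.
\end{align*}
These are all the subgroups of $E$ which are transitive on $T$ and nontrivial on $Y$. A standard group determines its base and is generated by two elements. With $f=n-m$, the second formula in \eqref{omega} gives
\begin{equation}\label{std}
\begin{aligned}
\omega(\langle\sigma\rangle)&=\omega_0(f), & \omega(D)&=\omega_3(f)-\delta(f),\\
\omega(C)&=\omega_3(f), & \omega(E)&=\omega_3(f)-\tfrac12\big(\delta(f)+\delta(n-3)\big).
\end{aligned}
\end{equation}
The definitions now give the following.
\begin{itemize}
\item[$(*)$] If $\spt^*(\mcM)\ge m$, $\Aut(\mcM)$ has an $e$-frame and $\mcM$ is not $m$-exceptional, then $\Aut(\mcM)$ is a standard group of a base of size $m$.
\end{itemize}
By $(*)$, \eqref{std} and Proposition~\ref{P:main}, for $m_0\le m\le n$ we have
\begin{equation}\label{crude}
\sum\big\{|\Aut(\mcM)|:\mcM\in\mbS_n(\spt^*\ge m),\ \Aut(\mcM)\text{ has an $e$-frame}\big\}=O(\Phi(n,m)).
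\end{equation}

\begin{lem}\label{L:odd}
If $5\le m<n$ and $m$ is odd, then $\Phi(n,m)\le m^22^{-2(m-3)}\Phi(n,m+1)$.
\end{lem}

\begin{proof}
Put $f=n-m\ge1$ and $g(x)=P(x)-P(x-3)$. By convexity $P(f)-P(f-1)\le g(f+3)/3$, so
\[
\omega_0(f-1)-\omega_3(f)=\tfrac13g(n)-\tfrac16g(f+3)-\tfrac12\big(P(f)-P(f-1)\big)\ge\tfrac13\big(g(n)-g(f+3)\big).
\]
Since $P''\ge2$ on $[1,\infty)$, we have $g'\ge6$ on $[4,\infty)$. So the right side is at least $2(m-3)$. Moreover $\nu(n,m)/\nu(n,m+1)=(m^2-1)/(6f)$.
\end{proof}

\noindent
Let $\mbG_n$ be the set of $\mcM\in\mbL_n$ whose group is a standard group of a base of size $\hat m$. For such a base define
\[
\mbU=\begin{cases}\mbS_n(\langle\sigma\rangle)&\text{if $\hat m$ is even,}\\
\mbS_n(C)&\text{if $\hat m$ is odd and the class is $\mbS_n(\spt\ge n)$,}\\
\mbS_n(C)\cup\mbS_n(D)&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{P:model}
Suppose that $m\to\infty$.\\
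(i) $\sum_{\mcM\in\mbL_n\setminus\mbG_n}|\Aut(\mcM)|=o(\Phi(n,\hat m))$.\\
(ii) The members of $\mbG_n$ with a given base form a subset of $\mbU$ of size $(1-o(1))|\mbU|$.\\
(iii) $|\mbL_n|\sim\nu(n,\hat m)|\mbU|$, and any isomorphism-invariant property has the same proportion in $\mbL_n$ as in $\mbU$, up to $o(1)$.
\end{prop}

\begin{proof}
(i) If $\hat m$ is odd, then every $\mcM\in\mbL_n$ has $\spt^*(\mcM)=\hat m$. So in both parities, Lemma~\ref{L:frame} and $(*)$ show that a member of $\mbL_n\setminus\mbG_n$ is $\hat m$-exceptional, or else $\hat m=m+1$ and its support has the odd size $m$. Apply Proposition~\ref{P:main} to the first kind, and \eqref{crude} and Lemma~\ref{L:odd} to the second.

(ii) The inclusion holds because $E$ contains $C$, and because every element of $D$ has a fixed point. A structure $\mcM$ lies in $\mbU$ for at most $|\Aut(\mcM)|^2$ bases. So by Proposition~\ref{P:main} there are $o(\Phi(n,\hat m))$ pairs consisting of a base and an $\hat m$-exceptional member of its set $\mbU$. All bases are conjugate and $\nu(n,\hat m)|\mbU|\ge\Phi(n,\hat m)$, so each $\mbU$ has $o(|\mbU|)$ exceptional members.

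Let $\mcM\in\mbU$ be nonexceptional. If $\hat m$ is odd, then $\Aut(\mcM)$ contains a 3-cycle. Hence Lemma~\ref{L:frame} and $(*)$ show in both parities that $\Aut(\mcM)$ is standard, and its base must be the given one. Also $\mcM\in\mbL_n$, since $\langle\sigma\rangle$ and $C$ contain an element that moves their whole support.

(iii) This follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
The first claim and part (i) follow from Proposition~\ref{P:model}. Let $\hat m$ be odd, and note that $\mbS_n(C)\cap\mbS_n(D)=\mbS_n(E)$. If $r=2$, then \eqref{std} gives $\omega(D)=\omega(E)=\omega(C)-k$. So $\mbS_n(D)=\mbS_n(E)$ makes up a proportion $2^{-k}$ of $\mbU=\mbS_n(C)$, which gives (ii). If $r\ge3$, then $\delta(n-3)\to\infty$, so $|\mbS_n(E)|=o(|\mbS_n(C)|)$. Since $|\mbS_n(D)|=2^{-\delta(n-m)}|\mbS_n(C)|$, we get (iii).
\end{proof}

\section{Fixed properties of the automorphism group}\label{S:fixed}

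\noindent
In this section we prove Theorem~\ref{T:fixed}. The first two lemmas adapt the extension axioms of \cite{AK, Fag76}, in a form that also covers large supports.

\begin{defin}
A {\em pattern} is a pair $(\mcA,K)$, where $\mcA$ is a finite structure with universe $A$, possibly empty, and $K\subseteq\Aut(\mcA)$. An {\em extension} of it is a structure $\mcM$ with substructure $\mcA$ such that $K\subseteq\Aut(\mcM)$; here $K$ fixes all points outside $A$. The extension $\mcM$ is {\em $t$-generic} if the following holds for every set $B$ of fewer than $t$ of its points outside $A$: every extension $\mcN$ of the pattern obtained by adding one point to $\mcM\res(A\cup B)$ embeds in $\mcM$ by a map which fixes $A\cup B$ pointwise.
\end{defin}

\begin{lem}\label{L:EF}
Two $t$-generic extensions of the same pattern satisfy the same sentences of quantifier rank at most $t$.
\end{lem}

\begin{proof}
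Every substructure containing $A$ is an extension of the pattern. So for $t$ rounds of the Ehrenfeucht--Fra\"{\i}ss\'e game, the second player can maintain a partial isomorphism which is the identity on $A$.
\end{proof}

\begin{lem}\label{L:generic}
Fix $t$ and $p$. Let $H\subseteq\Sym_n$, let $A$ be an $H$-invariant set of size $p$, and let $K\subseteq H$ have support inside $A$. Suppose that $w$ orbits of $H$ outside $A$ consist of points with stabiliser $K$, where $w/\log n\to\infty$. Then almost all $\mcM\in\mbS_n(H)$ are $t$-generic extensions of $(\mcM\res A,K)$. The same holds if $\mcM\res A$ is prescribed.
\end{lem}

\begin{proof}
Fix $B$ and condition on $\mcM\res(A\cup B)$. At least $w-t$ of the given orbits avoid $B$. Choose a point $z$ from each of them. Suppose that $h\in H$ maps a tuple from $A\cup B\cup\{z\}$ containing $z$ to a tuple from $A\cup B\cup\{z'\}$, where $z'$ is also a chosen point. Then $h(z)=z'$, so $z'=z$ and $h\in K$. Hence the chosen points give independent, uniformly distributed one-point extensions, of which there are boundedly many. So the probability that $\mcM$ is not $t$-generic is $O(n^t(1-c)^{w-t})$ for a constant $c>0$, and this tends to 0. The last claim follows because each possible $\mcM\res A$ has probability bounded away from 0.
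\end{proof}

\noindent
Let $(\mcA,K)$ be a pattern with $A\subseteq[n]$ and $|A|=p$. It has $2^{Q_K(n)}$ extensions in $\mbS_n$, where
\begin{equation}\label{Q}
Q_K(n)=\sum_{i=1}^\rho\sum_{j=0}^{r_i-1}\binom{r_i}{j}\orb^j(K)(n-p)^{r_i-j}=P(n)-kr\lambda(K)n^{r-1}+O(n^{r-2})
\end{equation}
and $\lambda(K)=p-\orb^1(K)$. Note that $Q_K(n)\ge P(n-p)$. Let $K^+$ be the group of automorphisms of $\mcA$ that preserve each orbit of $K$ on $A^{r-1}$.

\begin{lem}\label{L:bounded}
For every $p$ there is $m_1$ such that $\sum_{\mcM\in\mbS_n(\spt^*\ge m_1)}|\Aut(\mcM)|=o\big(2^{P(n-p)}\big)$.
\end{lem}

\begin{proof}
Take $m_1$ even and larger than $m_0$ and $2p$. By \eqref{crude} the sum is $O(n^{m_1}2^{\omega_0(n-m_1)})$, and $\omega_0(n-m_1)-P(n-p)=-kr(m_1/2-p)n^{r-1}+O(n^{r-2})$.
\end{proof}

\begin{lem}\label{L:closure}
Every extension $\mcM$ of $(\mcA,K)$ has $K^+\subseteq\Aut(\mcM)$, and equality holds for almost all extensions in $\mbS_n$.
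\end{lem}

\begin{proof}
An atom with an entry outside $A$ has at most $r-1$ entries in $A$. On these, any $g\in K^+$ agrees with some element of $K$. This proves the inclusion.

By Lemma~\ref{L:bounded}, and Lemma~\ref{L:generic} with $H=K$, almost all extensions have $\spt^*(\mcM)<m_1$ and are $m_1$-generic. Take such an $\mcM$, put $B=\Spt^*(\mcM)\setminus A$, and let $g\in\Aut(\mcM)$. For each $x\in B$ there is $z\notin A\cup B$ such that $x$ is the only $u\in A\cup B$ with $R(z,u,\ldots,u)$. As $g$ fixes $z$ and preserves $A\cup B$, it fixes $x$. So $g$ moves only points of $A$. Similarly, each orbit of $K$ on $A^{r-1}$ equals $\{\bar a\in A^{r-1}:R(z,\bar a)\}$ for some $z\notin A\cup B$, and is therefore preserved by $g$.
\end{proof}

\noindent
Call a pattern {\em closed} if $K$ has no fixed point in $A$ and $K^+=K$. By Lemma~\ref{L:closure}, the restrictions of $\mcM$ and $\Aut(\mcM)$ to $\Spt^*(\mcM)$ always form a closed pattern. For a permutation group $K$ on $A$, let $c(K)$ be the number of structures $\mcA$ for which $(\mcA,K)$ is closed. We say that $K$ {\em occurs} if $c(K)>0$. Let $N(K)$ be the normaliser of $K$ in $\Sym(A)$. There are $n(n-1)\cdots(n-p+1)/|N(K)|$ copies of $K$ on subsets of $[n]$. So by Lemma~\ref{L:closure}, if $K$ occurs, the number of $\mcM\in\mbS_n$ whose group restricts on its support to a copy of $K$ is asymptotic to
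\begin{equation}\label{countK}
\frac{c(K)}{|N(K)|}\,n^p\,2^{Q_K(n)},
\end{equation}
and each of the $c(K)$ structures $\mcA$ accounts for an asymptotically equal share.

\begin{proof}[Proof of Theorem~\ref{T:fixed}]
Some member of $\mcK$ occurs. By \eqref{countK} and Lemma~\ref{L:bounded}, there is $m_1$ such that almost all $\mcM\in\mbS(\mcK)$ have $\spt^*(\mcM)<m_1$. So only finitely many groups $K$ matter, up to isomorphism of permutation groups. The quotient of two expressions \eqref{countK} tends to 0 or $\infty$, unless they have the same $p$ and their polynomials differ by a constant, in which case it is a positive rational constant. Call the groups in $\mcK$ with the largest order of growth {\em leading}. Adding their contributions gives (i).

Each closed pattern with a leading group thus has a rational limiting share of $\mbS_n(\mcK)$. By Lemmas~\ref{L:EF} and~\ref{L:generic}, it decides each sentence almost surely. This gives the limit law with finitely many rational limits.

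If $\mbS(\mcK)$ contains the rigid structures, then by \eqref{Q} only the group on the empty set is leading, and there is a zero-one law. Otherwise take a closed pattern $(\mcA,K)$ with $K$ leading, so $A\neq\es$. Make $R(a,\ldots,a)$ true for all $a\in A$, or false for all $a\in A$. Neither change affects $K^+$, because its elements preserve the orbits of $K$ on $A$. Hence the first-order sentence ``$R(x,\ldots,x)$ holds for every $x$ moved by an automorphism that moves fewer than $m_1$ points'' has a limit strictly between 0 and 1.
\end{proof}

\section{Comparing different groups}\label{S:compare}

\noindent
We prove Theorem~\ref{T:values} by finding the leading groups in some examples. By \eqref{Q}, leading groups minimise $\lambda$. The inequality in the first lemma is a case of a theorem of Easdown and Praeger \cite{EP}. We give a proof because the case of equality is needed. Recall that for $b\ge7$, a nontrivial action of $\Alt_b$ has at least $b$ points, and the only one on $b$ points is the natural action \cite{DM}.

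\begin{lem}\label{L:alt}
Let $\Alt_{b_1}\times\cdots\times\Alt_{b_j}$, with all $b_i\ge7$, act faithfully on $\Omega$. Then $|\Omega|\ge\sum b_i$, with equality only for the natural action on $j$ disjoint sets.
\end{lem}

\begin{proof}
Normal subgroups of the group are products of factors. By considering each orbit separately, it is enough to show that $|\Omega|>\sum b_i$ if the action is transitive and $j\ge2$. We use induction on $j$. Let $S$ be a factor of least degree $b$. It has $v$ orbits of a common size $u\ge b$. The kernel of the action on the set of these orbits is $S\times J$, where $J$ is a product of other factors.

The subgroup of $J$ which fixes one $S$-orbit pointwise is normal in the whole group and has a fixed point, so it is trivial. Since $J$ commutes with $S$, it therefore acts semiregularly on that orbit. Thus if $J\ne1$, then $u\ge|J|>2\sum_Jb_i\ge b+\sum_Jb_i$. The remaining factors act faithfully and transitively on the set of $S$-orbits. If there are any, then $v$ is at least the sum of their degrees, and $uv>u+v$. In every case $|\Omega|=uv>\sum b_i$.
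\end{proof}

\begin{lem}\label{L:natural}
Let $G=W_1\times\cdots\times W_s$ act naturally on the disjoint union of $A_1,\ldots,A_s$. Here $W_i=\Sym_{b_i}\wr L_i$ acts imprimitively on $|A_i|=b_id_i$ points, $b_i\ge7$, and $L_i$ is transitive of degree $d_i\ge1$. If $K$ is leading for $\mbS(G\le\Aut)$, then $G\subseteq K\subseteq\prod\Sym(A_i)$ after renaming the points.
\end{lem}

\begin{proof}
The group $\prod\Sym(A_i)$ occurs, so $\lambda(K)\le\sum(|A_i|-1)$. Consider the action of a copy of $G$ in $K$. The subgroups $N_i=(\Alt_{b_i})^{d_i}$ are minimal normal in $G$. For an orbit $O$ of $G$, let $I_O$ be the set of $i$ such that $N_i$ acts nontrivially on $O$. Then $\prod_{i\in I_O}N_i$ is faithful on $O$, so Lemma~\ref{L:alt} gives
\[
|O|-1\ \ge\ \sum_{i\in I_O}(|A_i|-1).
\]
If $|O|>1$, equality requires $I_O=\{i\}$ and $|O|=|A_i|$ for some $i$. Every $i$ lies in some $I_O$, and $\lambda(K)\ge\sum_O(|O|-1)$. So equality holds throughout. Hence $K$ and $G$ have the same orbits, these correspond bijectively to the indices $i$, and $N_i$ acts naturally on its orbit. There $N_i$ has trivial centraliser. So the action of each element of $G$ on that orbit is determined by its action on $N_i$ by conjugation, and is the natural one.
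\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:values}(i)]
Let $G$ be a product of $s$ symmetric groups whose degrees are at least $\max(7,r)$ and have sum $p$. Let $t_b$ be the number of factors of degree $b$. By Lemma~\ref{L:natural}, $G$ in its natural action is the only leading group for $\mbS(G\le\Aut)$, and hence also for $\mbS(G\cong\Aut)$. For $j\le r$ the number $\orb^j(G)$ depends only on $s$ and $j$. So $c(G)$ and $Q_G$ depend only on $s$ and $p$, while
\begin{equation}\label{normsym}
|N(G)|=|G|\prod_bt_b!.
\end{equation}
For distinct positive integers $u,v$ and large $a$, take $G=\Sym_{au}\times\Sym_{av-1}$ and $H=\Sym_{au-1}\times\Sym_{av}$. By \eqref{countK}, both quotients tend to $|G|/|H|=u/v$. The value 1 is given by $G=H$, and the values 0 and $\infty$ by comparing $\mbbZ_2$ with the trivial group.
\end{proof}

\noindent
For the third quotient suppose that $k=1$. We allow $r=2$ in the construction, for use in Section~\ref{S:unlab}. For $b\ge7$ define
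\begin{align*}
W(b)&=\Sym_b\wr\Sym_2, & W'(b)&=\Sym_{2b} &&\text{if }r=2,\\
W(b)&=\Sym_b\wr\Alt_{r+1}, & W'(b)&=\Sym_b\wr\Sym_{r+1} &&\text{if }r\ge3.
\end{align*}
Since $\Alt_{r+1}$ is $(r-1)$-transitive, in both cases $W'(b)$ is the group of all permutations preserving each orbit of $W(b)$ on $(r-1)$-tuples. Exactly one orbit of $W'(b)$ on $r$-tuples splits under $W(b)$. For $r=2$ it consists of the pairs of distinct points, and for $r\ge3$ of the tuples meeting $r$ blocks. It splits into two parts, and $W(b)$ is the stabiliser of either part in $W'(b)$. The group $W'(b)$ is its own normaliser. The normaliser of $W(b)$ is $W(b)$ if $r=2$ and $W'(b)$ if $r\ge3$, so $W(b)$ has index $\iota$ in it, where $\iota=1$ and $\iota=2$, respectively.

Fix distinct $b_1,\ldots,b_l\ge7$ and positive integers $t_1,\ldots,t_l$. For $I\subseteq[l]$ let
\[
G_I=\prod_{j\in I}\Big(W(b_j)\times W'(b_j)^{t_j-1}\Big)\times\prod_{j\notin I}W'(b_j)^{t_j},
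\]
all acting on the same set $A$, and put $G=G_{[l]}$.

\begin{lem}\label{L:gadget}
The leading groups for $\mbS(G\le\Aut)$ are the groups $G_I$. They have the same $Q_{G_I}$ and the same $c(G_I)$, and
\begin{equation}\label{normG}
[N(G_I):G_I]=\prod_{j=1}^lt_j!\ \prod_{j\in I}\frac{\iota}{t_j}.
\end{equation}
\end{lem}

\begin{proof}
The group $G_\es$ consists of all permutations preserving each orbit of $G$ on $A^{r-1}$. So it occurs, and $Q_{G_\es}=Q_G$. Let $K$ be leading. By Lemma~\ref{L:natural} we may assume that $K$ acts on $A$ and contains $G$. If $K$ had fewer orbits than $G$ on $A^{r-1}$, then \eqref{Q} would give $Q_G(n)-Q_K(n)\to\infty$. Hence $G\subseteq K\subseteq G_\es$, and $(\mcA,K)$ is closed exactly when $K=\Aut(\mcA)\cap G_\es$.

The orbits of $G$ on atoms are those of $G_\es$, except that for each $j$ one orbit of $R$-atoms splits into two parts. For a $G$-invariant $\mcA$, let $I$ be the set of $j$ for which $R$ holds on exactly one of the two parts. Then $\Aut(\mcA)\cap G_\es=G_I$. Two of the four choices for a pair of parts put $j$ in $I$, so every $I$ arises from the same number of structures. Finally, $N(G_I)$ permutes the orbits of $G_I$, and can interchange two of them exactly when they carry the same permutation group. This gives \eqref{normG}.
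\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:values}(ii)]
As $r\ge3$, we have $|G_I|=2^{-|I|}|G_\es|$ and $\iota=2$. By \eqref{countK} and Lemma~\ref{L:gadget}, the share of $G_I$ is proportional to $\prod_{j\in I}t_j$. Also $G_I\cong G$ only if $I=[l]$. So the third quotient tends to $\prod_jt_j/(t_j+1)$. For $0<u<v$, the choice $(t_1,\ldots,t_l)=(u,u+1,\ldots,v-1)$ gives $u/v$.

The trivial group gives the limit 1. For the limit 0 take $\Alt_b$ with $b\ge\max(7,r+2)$. A leading group has $\lambda\le b-1$, so it acts on $b$ points and is $\Alt_b$ or $\Sym_b$. But $\Alt_b$ is $r$-transitive on these points and therefore does not occur.
\end{proof}

\section{Logical limit laws}\label{S:logic}

\noindent
This section proves Theorem~\ref{T:logic}. In the first two subsections $n$ tends to infinity through a set on which $m\to\infty$. By Proposition~\ref{P:model} we may fix a base $(T,\sigma)$ of size $\hat m$ and choose $\mcM$ uniformly from $\mbU$. Let $Y$ be the support of $\sigma$, let $|Y|=2q$, and let $F=[n]\setminus(T\cup Y)$. We use three observations.
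\begin{itemize}
\item[(I)] Almost surely $\Aut(\mcM)$ is standard. Then $T$ is defined by the first-order formula ``$x$ is moved by an automorphism which is a 3-cycle''.
\item[(II)] $\mcM\res(Y\cup F)$ is a uniformly random $\sigma$-invariant structure, independent of $\mcM\res T$. Indeed, $C$ and $D$ both induce $\langle\sigma\rangle$ on $Y\cup F$.
\item[(III)] Let $\hat m$ be odd, and let $\gamma$ be as in Theorem~\ref{T:count}(iii), with $\gamma=0$ if $r=2$. Up to $o(1)$, the distribution of $\mcM\res T$ is the mixture of the uniform distributions on the $\Alt(T)$-invariant and on the $\Sym(T)$-invariant structures, with weights $1/(1+\gamma)$ and $\gamma/(1+\gamma)$. This follows from the proof of Theorem~\ref{T:count}.
\end{itemize}

\subsection{Large support}

\begin{prop}\label{P:large}
Suppose that $m/\log n\to\infty$. Then for every $t$, $\mcM$ is almost surely a $t$-generic extension of $(\mcM\res T,\Alt(T))$.
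\end{prop}

\begin{proof}
In each of $\langle\sigma\rangle$, $C$ and $D$, the points of $Y$ have stabiliser $\Alt(T)$, which is trivial if $T=\es$. They form $q$ orbits, and $q/\log n\to\infty$. Apply Lemma~\ref{L:generic} to each of these groups.
\end{proof}

\subsection{Logarithmic support}

Write $x\to y$ for $R(x,y,\ldots,y)$. By (II), on $Y\cup F$ these statements are independent fair coin tosses, except that $x\to y$ is equivalent to $\sigma x\to\sigma y$. Define a digraph $\Gamma$, with loops allowed, on the $q$ orbits $[x]=\{x,\sigma x\}$ in $Y$. It has an arc from $[x]$ to $[y]$ if exactly one of $x\to y$ and $x\to\sigma y$ holds. This does not depend on the representatives, and $\Gamma$ is uniformly distributed over all digraphs on $q$ vertices.

\begin{prop}\label{P:interp}
Fix a positive integer $c$ and suppose that $q\le c\log n$. For each monadic second-order sentence $\psi$ about digraphs there is a first-order sentence $\varphi$, depending only on $\psi$, $c$ and the vocabulary, such that almost surely $\mcM\models\varphi$ if and only if $\Gamma\models\psi$.
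\end{prop}

\begin{proof}
By (I) we may restrict all variables to $Y\cup F$. Let $t=2c+1$. For $\bar w=(w_1,\ldots,w_t)$, let $\xi(\bar w,z)$ say that $w_i\to z$ for an odd number of $i$. If $\bar w\in F^t$, then $\xi(\bar w,\cdot)$ defines a $\sigma$-invariant subset of $Y$, which we regard as a vector in $\mathbb F_2^q$.
\medskip

\noindent{\em Claim 1. Almost surely every $\sigma$-invariant subset of $Y$ is defined by some $\bar w\in F^t$.}

Take disjoint $F_1,\ldots,F_t\subseteq F$ of size $b=\lfloor|F|/t\rfloor\sim n/t$. The vector given by $\bar w\in F_1\times\cdots\times F_t$ is the sum of independent uniform vectors, one for each $w_i$. So these $b^t$ vectors are uniform and pairwise independent. By Chebyshev's inequality a given vector is missed with probability at most $2^q/b^t$. Hence some vector is missed with probability at most $4^q/b^t\le n^{2c}/b^{2c+1}\to0$.
\medskip

Let $\theta(x,y)$ say that $x\neq y$ and that there is $\bar w$ such that $\xi(\bar w,z)$ holds for every $z$ for which exactly one of $z\to x$ and $z\to y$ holds.
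\medskip

\noindent{\em Claim 2. Almost surely $\theta$ defines $\{(x,\sigma x):x\in Y\}$.}

If $x\in Y$ and $y=\sigma x$, then every $z$ as in $\theta$ lies in $Y$. By Claim~1 some $\bar w$ makes $\xi(\bar w,z)$ true on all of $Y$, so $\theta(x,y)$ holds.

Now fix $x,y$ with $y\notin\{x,\sigma x\}$ and fix any $\bar w$. Let $z$ range over $F\setminus\{x,y,w_1,\ldots,w_t\}$. The statements $z\to x$ and $z\to y$ are independent of each other and of the statements $w_i\to z$, and different $z$ involve different coin tosses. Since $\xi(\bar w,z)$ is a sum modulo 2 of fair coin tosses, possibly repeated, it is false with probability at least $1/2$. So each $z$ independently refutes $\bar w$ with probability at least $1/4$. The probability that $\theta$ holds for some such pair is therefore at most $n^{t+2}(3/4)^{|F|-t-2}\to0$.
\medskip

By Claim~2 the sets $Y$ and $F$, the map $\sigma$, and hence equality and adjacency in $\Gamma$ are first-order definable. By Claim~1 each set quantifier of $\psi$ can be replaced by a quantifier over $F^t$.
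\end{proof}

\noindent
It remains to show that monadic sentences behave badly in $\Gamma$. Part (i) of the next proposition and its proof are essentially due to Kaufmann and Shelah \cite{KS}; see also Tyszkiewicz \cite{Tys}. Part (ii) combines their method with delayed diagonalisation in the style of Ladner \cite{Lad}. We use Fagin's theorem \cite{Fag74} in this form: if a set of positive integers $s$ is decidable in time polynomial in $s$, then it is the set of sizes of the finite models of an existential second-order sentence over the empty vocabulary.

\begin{prop}\label{P:mso}
Let $\Gamma_q$ be a uniformly random digraph on $q$ vertices, with loops allowed.\\
(i) Some monadic second-order sentence holds in $\Gamma_q$ with probability tending to $1/2$.\\
(ii) For each infinite computably enumerable $B\subseteq\mbbN$, some monadic second-order sentence has probabilities with lower limit $0$ and upper limit $1$ as $q\to\infty$ in $B$.
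\end{prop}

\begin{proof}
Write $x\rhd y$ for an arc, and put $\ell=\lfloor\frac12\log q\rfloor$. Almost surely, whenever $S'\subseteq S$ are vertex sets with $|S|\le\ell$, some vertex outside $S$ has exactly the members of $S'$ as its out-neighbours in $S$. Indeed, it is enough to consider $|S|=\ell$, and the probability of failure is at most $q^\ell2^\ell(1-2^{-\ell})^{q-\ell}\to0$. We assume this property.

Say that vertex sets $V,V_1,\ldots,V_a$ {\em code}, on a set $U$, the relation
\[
\Big\{\bar x\in U^a:\ \exists v\in V\ \bigwedge_{i=1}^a\exists w\in V_i\ (v\rhd w\wedge w\rhd x_i)\Big\}.
\]
If $(a+1)|U|\le\ell$, then every $a$-ary relation on $U$ is coded. To see this, choose successively distinct vertices $w_{i,x}\notin U$, for $i\le a$ and $x\in U$, such that $x$ is the only out-neighbour of $w_{i,x}$ in $U$. Let $V_i=\{w_{i,x}:x\in U\}$. For each $\bar x$ in the relation, put into $V$ a vertex whose out-neighbours in $\bigcup V_i$ are exactly $w_{1,x_1},\ldots,w_{a,x_a}$.

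(i) Fix disjoint sets $U_1,\ldots,U_{13}$ of size $\lfloor\ell/3\rfloor$, with union $U$. Code a linear order on each, and concatenate these orders. As $|U|\ge\frac{13}6\log q-O(1)$, we have $q^22^{-|U|}\to0$. So almost surely distinct vertices have distinct sets of out-neighbours in $U$, and comparing these sets lexicographically orders all vertices. Thus there is one formula which, almost surely, defines a linear order of $\Gamma_q$ for some values of its set parameters.

Consider the sentence saying that for some parameters this formula defines a linear order, and that some set contains exactly one of any two consecutive vertices with a loop, including the first such vertex and not the last (if there are any). Almost surely it holds if and only if the number of loops is even, an event of probability $1/2$.

(ii) Fix an algorithm enumerating $B$, and define $h:\mbbN\to\mbbN$ as follows. Let $h(0)=0$. Given $h(0),\ldots,h(s)$, let $t$ be least with $h(t)=h(s)$. If the algorithm outputs within $s$ steps some $q$ with $2^{2^t}\le q\le s$, put $h(s+1)=h(s)+1$. Otherwise put $h(s+1)=h(s)$. Then $h(s)$ is computable in time polynomial in $s$, and $h$ is unbounded because $B$ is infinite. Put $s_0(q)=\lfloor\log\log q\rfloor$. By construction there are $q_i\in B$, tending to infinity, such that $h$ has the constant value $i$ on $[s_0(q_i),q_i]$.

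By Fagin's theorem there are existential second-order sentences $\psi_0$ and $\psi_1$ such that a nonempty finite set $U$ satisfies $\psi_j$ exactly when $h(|U|)\equiv j\pmod2$. Let $\psi_j^*(U)$ be the monadic formula which says that $U$ is nonempty and satisfies $\psi_j$ with coded relations as witnesses. Then $\psi_j^*(U)$ always implies $h(|U|)\equiv j$, and for large $q$ the converse holds when $|U|=s_0(q)$. Let $\psi$ be
\[
\exists U\,\big(\psi_0^*(U)\wedge\neg\exists U'\,(U\subseteq U'\wedge\psi_1^*(U'))\big).
\]
Let $q=q_i$ be large. If $i$ is even, any $U$ of size $s_0(q)$ witnesses $\psi$. If $i$ is odd, any $U$ satisfying $\psi_0^*$ has fewer than $s_0(q)$ elements. It is then contained in a set of size $s_0(q)$, which satisfies $\psi_1^*$, so $\psi$ fails.
\end{proof}

\subsection{Proof of Theorem~\ref{T:logic}}

(i) If the conditions hold, then $T=\es$ for large $n$. By Proposition~\ref{P:large}, $\mcM$ is almost surely a $t$-generic extension of the empty pattern. So are almost all members of $\mbS$, by Lemma~\ref{L:generic}. Now Lemma~\ref{L:EF} gives the zero-one law and the equality of the two theories.

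Conversely, suppose that $\mbL$ has a zero-one law. By Theorem~\ref{T:fixed}(ii), $m$ is not constant on any infinite set, so $m\to\infty$. If $\hat m$ were odd infinitely often, then by (I) and (III) the sentence ``$R(x,\ldots,x)$ holds for some $x\in T$'' would have probability tending to $1/2$ along those $n$. If $m\le c\log n$ infinitely often for some $c$, then Propositions~\ref{P:interp} and~\ref{P:mso}(i) would give another such sentence. So both conditions hold.

(ii) Suppose that $m/\log n\to\infty$. Case (a) is covered by (i). In case (b) we have $\gamma\to0$. By Proposition~\ref{P:large} and Lemma~\ref{L:EF}, each sentence is almost surely decided by the isomorphism type of $\mcM\res T$, in a way that does not depend on $n$. By (III) each of the finitely many types has a rational limiting probability. This proves sufficiency.

Conversely, suppose that $m$ is computable, $m\to\infty$, and $\mbL$ has a limit law. If for some integer $c$ the decidable set $\{n:2^{m(n)}\le n^c\}$ were infinite, then the values of $q$ on it would form an infinite computably enumerable set. Propositions~\ref{P:interp} and~\ref{P:mso}(ii) would then contradict the limit law. So $m/\log n\to\infty$. The sentence ``some automorphism is a 3-cycle'' shows that the parity of $\hat m$ is eventually constant.

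Suppose finally that $\hat m$ is eventually odd and $r\ge3$. Then $\mbL_n=\mbS_n(\spt^*=m)$, since for the other two classes $\hat m$ is even whenever $n$ is. Thus $\gamma=2^{-\delta(n-m)}$. By \eqref{omega}, a proportion $2^{-\delta(0)}<1$ of the $\Alt(T)$-invariant structures on $T$ are $\Sym(T)$-invariant. By (I) and (III), the first-order statement ``$\mcM\res T$ is $\Sym(T)$-invariant'' has probability
\[
\frac{2^{-\delta(0)}+\gamma}{1+\gamma}+o(1).
\]
Hence $\gamma$ converges. Since $\delta$ is strictly increasing on $\mbbN$, either $n-m\to\infty$ or $n-m$ is eventually constant. The latter is impossible because $m$ is eventually odd.

(iii) Enumerate the sentences as $\varphi_1,\varphi_2,\ldots$. For each constant $a\ge2$, Theorem~\ref{T:fixed} gives a limit $\mu_a(\varphi_j)$ for the class with $m=a$. By a diagonal argument choose $a_1<a_2<\cdots$ such that $\mu_{a_i}(\varphi_j)$ converges as $i\to\infty$, for every $j$. Choose $n_1<n_2<\cdots$ with $n_i\ge2^{a_i}$ such that, for $n\ge n_i$ and $j\le i$, the proportion satisfying $\varphi_j$ in the class with $m=a_i$ is within $1/i$ of $\mu_{a_i}(\varphi_j)$. Put $m(n)=a_i$ for $n_i\le n<n_{i+1}$, and $m(n)=2$ for $n<n_1$. This function is as required. \hfill$\square$

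\section{Unlabelled structures}\label{S:unlab}

\noindent
If $\mathbf X\subseteq\mbS_n$ is closed under isomorphism, then it has
\[
\frac1{n!}\sum_{\mcM\in\mathbf X}|\Aut(\mcM)|
\]
isomorphism types. So unlabelled proportions are labelled proportions in which $\mcM$ has weight $|\Aut(\mcM)|$. The upper bounds above were proved with this weight, and little remains to be done.

\begin{proof}[Proof of Theorem~\ref{T:unlab}]
{\em Fixed properties.} Lemma~\ref{L:bounded} already carries the weight, and \eqref{countK} is multiplied by $|K|/n!$. The leading groups are therefore unchanged, and the proof of Theorem~\ref{T:fixed} applies as it stands.

{\em Growing support.} By Proposition~\ref{P:model}(i) we may discard $\mbL_n\setminus\mbG_n$. On $\mbG_n$ the weight is at most 12. In cases (i) and (iii) of Theorem~\ref{T:count} it equals 2 and 6, respectively, on almost all of $\mbG_n$. So all proportions change by $o(1)$, and the counts are multiplied by $2/n!$ and $6/n!$.

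In case (ii) the weight is 12 on a proportion $2^{-k}+o(1)$ and 6 on the rest. This gives the factor $6(1+2^{-k})/n!$ and the proportion $2/(2^k+1)$. Here $\mbS_n(E)$ consists of those $\mcM\in\mbS_n(C)$ for which $\mcM\res T$ is $\Sym(T)$-invariant, since the first set is contained in the second and both have proportion $2^{-k}$. So almost surely the weight depends only on $\mcM\res T$. Hence (I), (II) and all almost sure statements of Section~\ref{S:logic} persist. The distribution of $\mcM\res T$ in this case still has a rational limit, in which $R(x,\ldots,x)$ holds on $T$ with probability $1/2$. The proof of Theorem~\ref{T:logic} uses nothing more about this case, so that theorem follows.

{\em Values of the limits.} The factor $1/|N(K)|$ in \eqref{countK} becomes $1/(n!\,[N(K):K])$. For positive integers $u,v$ and $b\ge\max(7,r)$, take
\[
G=(\Sym_b)^u\times(\Sym_{b+1})^{v-1}\times\Sym_{b+3},\qquad H=(\Sym_b)^{u-1}\times(\Sym_{b+1})^v\times\Sym_{b+2}.
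\]
These groups have the same number of factors and the same number of points. By \eqref{normsym}, the first two quotients in \eqref{three} tend to $u!\,(v-1)!/((u-1)!\,v!)=u/v$.

For the third quotient let $k=1$ and $r\ge2$, and take $G$ as in Lemma~\ref{L:gadget}. By \eqref{normG} the share of $G_I$ is proportional to $\prod_{j\in I}(t_j/\iota)$. So the limit is $\prod_jt_j/(t_j+\iota)$. For $0<u<v$, this equals $u/v$ when $(t_1,\ldots,t_l)=(\iota u,\iota(u+1),\ldots,\iota(v-1))$. The extreme values are given by the same groups as in the labelled case.
\end{proof}

\end{document}
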